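# Cocommutative Hopf algebras satisfying a polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cocommutative Hopf algebra over a perfect field of characteristic $p>0$ satisfies a polynomial identity if and only if it has a Hopf subalgebra of finite index whose commutator subalgebra is finite-dimensional and local. This completes the classification of cocommutative PI Hopf algebras. We deduce a conjecture of Kochetov on smash products, and we show that every finitely generated cocommutative PI Hopf algebra is noetherian. The subalgebra cannot always be chosen normal, even in the connected case, and perfectness of the field is necessary.

## 1. Introduction

An algebra is *PI* if it satisfies a nontrivial polynomial identity. Which cocommutative Hopf algebras are PI? The following cases were known; see the survey [BW, §3].

* Group algebras were treated by Isaacs and Passman [IP] in characteristic $0$ and by Passman [Pa1] in characteristic $p$. In the latter case, $k\Gamma$ is PI if and only if $\Gamma$ has a subgroup of finite index whose commutator subgroup is a finite $p$-group.
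* Enveloping algebras $U(L)$ were treated by Latyshev [L] and Bahturin [Ba]. Restricted enveloping algebras $u(L)$ were treated by Passman [Pa2] and Petrogradsky [Pe1].
* Bahturin and Petrogradsky [BP] treated $U(L)\#k\Gamma$ and $u(L)\#k\Gamma$ in characteristic $p$.
* Kochetov (see [K], [BW, §3]) showed that in characteristic $0$ a cocommutative Hopf algebra is PI if and only if it is a finite module over a normal commutative Hopf subalgebra. Over a perfect field of characteristic $p$, he showed that a connected cocommutative PI Hopf algebra whose dual algebra is reduced must be commutative.

In characteristic $p$, a connected cocommutative Hopf algebra need not be generated by primitive elements, nor have reduced dual. Bahturin and Witherspoon [BW, §3] record that even the connected case "remains largely open". We solve the problem in general.

Let $H$ be a cocommutative Hopf algebra. The *index* of a Hopf subalgebra $A$ is $[H:A]=\dim H/HA^+$, where $A^+=A\cap\ker\varepsilon$. The *commutator map* is
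$$\kappa(l,h)=\sum l_{(1)}h_{(1)}S(l_{(2)})S(h_{(2)}).$$
We write $A'$ for the subalgebra generated by $\kappa(A\otimes A)$. For example, $(k\Gamma)'$ is the group algebra of $[\Gamma,\Gamma]$.

**Theorem A.** *Let $H$ be a cocommutative Hopf algebra over a perfect field $k$ of characteristic $p>0$. The following are equivalent.*

1. *$H$ is PI.*
2. *$H$ has a Hopf subalgebra $A$ of finite index such that $A'$ is finite-dimensional, local, and central in $A$.*
3. *$H$ has a Hopf subalgebra $A$ of finite index such that $(A')^+$ is nilpotent.*

Being PI is unaffected by field extension. Over an arbitrary field of characteristic $p$, the criterion therefore applies after passing to the perfect closure.

The first corollary proves Kochetov's conjecture [BW, Conjecture 3.3]. It was known in characteristic $0$, and when $Y$ coincides with the graded Hopf algebra associated with its coradical filtration.

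**Corollary B.** *Let $k$ be perfect of characteristic $p$. Let $Y$ be a connected cocommutative Hopf algebra with $Y^*$ reduced, and let a group $G$ act on $Y$ by Hopf automorphisms. Then $Y\#kG$ is PI if and only if $Y$ is commutative and $G$ has a normal subgroup $G_1$ of finite index that acts trivially on $Y$ and for which $[G_1,G_1]$ is a finite $p$-group.*

Brown [Br, Question C(iii)] asked whether every affine (that is, finitely generated) PI Hopf algebra is noetherian. The converse, that noetherian PI Hopf algebras are affine, was recently proved in [HTWZ]. We answer Brown's question in the cocommutative case.

**Corollary C.** *An affine cocommutative PI Hopf algebra over any field is left and right noetherian. Over a perfect field, it is a finite module over an affine commutative Hopf subalgebra.*

Two natural strengthenings of Theorem A are false.

**Proposition D.** *Over every field $k$ of characteristic $p$ there is a connected cocommutative PI Hopf algebra in which no normal Hopf subalgebra satisfies (3). If $k$ is imperfect, there is one in which no Hopf subalgebra satisfies (3).*

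### Method

Two steps of the proof have counterparts in Usefi's work on non-matrix identities in enveloping algebras of restricted Lie superalgebras [U]. He works on a piece of finite codimension with small nilpotent commutator, and returns to the whole algebra by embedding it in matrices over that piece [U, Lemma 3.2]. He also eliminates commutators by taking high $p$-th powers over a perfect field [U, Proposition 3.1]. We use the first device in §6 for the implication (3)⇒(1), and our use of the Verschiebung in §5 resembles the second.

In [U] the piece of finite codimension is supplied by a theorem of Petrogradsky [Pe2]. Here it must be constructed, and we have no generating set of grouplike or primitive elements. The new tool is a rewriting formula for the universal points of $H$ (§3), which replaces the counting and PBW arguments of the classical $\Delta$-method. The proof of Theorem A uses none of the classifications listed above. It does not bound $[H:A]$ in terms of the degree of the identity.

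## 2. Preliminaries

In this section $k$ is perfect of characteristic $p$. All coalgebras in the paper are cocommutative.

### Points

For a coalgebra $X$ and a vector space $M$, convolution makes $\operatorname{Hom}(X,M)$ a module over the commutative algebra $X^*$. If $u$ takes values in a subspace of $M$, so does $fu$ for every $f\in X^*$. Also $\varphi\circ(fu)=f\cdot(\varphi\circ u)$ for $\varphi\in M^*$. If $M$ is an algebra, then $\operatorname{Hom}(X,M)$ is an $X^*$-algebra, and we identify $a\in M$ with the map $t\mapsto\varepsilon(t)a$. Products of maps always mean convolution products.

A *point* of $H$ over $X$ is a coalgebra map $z:X\to H$. The points over $X$ form a group, with $z^{-1}=S\circ z$. The *universal points* over $H\otimes H$ are
$$x(h\otimes l)=\varepsilon(l)h,\qquad y(h\otimes l)=\varepsilon(h)l.$$

Write $l\triangleright h=\sum l_{(1)}hS(l_{(2)})$ for the adjoint action. For a point $z$ and $b\in H$, the map $zbz^{-1}$ takes values in $H\triangleright b$. The points $yxy^{-1}$ and $yxy^{-1}x^{-1}$ send $h\otimes l$ to $l\triangleright h$ and $\kappa(l,h)$ respectively. Group identities for points give
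$$l\triangleright h=\sum\kappa(l,h_{(1)})h_{(2)},\qquad lh=\sum\kappa(l_{(1)},h_{(1)})h_{(2)}l_{(2)}.\tag{2.1}$$
They also show that the subcoalgebra $\kappa(H\otimes H)$ is stable under $S$ and under the adjoint action. Thus $H'$ is a normal Hopf subalgebra.

### Standard facts

**(F1)** [M, Chapter 5] A pointed coalgebra is the direct sum of its connected components. Over an algebraically closed field, every coalgebra is pointed. If $H$ is pointed, then $H=H^0\#k\Gamma$, where $H^0$ is the component of $1$ and $\Gamma=\Gamma(H)$ is the group of grouplikes. An element $f\in(H^0)^*$ is invertible if and only if $f(1)\ne0$.

**(F2)** [Ra] A pointed Hopf algebra $H$ is free as a left and right module over each Hopf subalgebra $A$.

The rank is $[H:A]$, so finite index is transitive. Multiplying a transversal of $\Gamma(H)/\Gamma(A)$ by a right $A^0$-basis of $H^0$ gives a right $A$-basis of $H$. Hence
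$$[H:A]=[\Gamma(H):\Gamma(A)]\,[H^0:A^0].\tag{2.2}$$

**(F3)** [N] The map $A\mapsto HA^+$ is a bijection from Hopf subalgebras to left ideals that are coideals. Its inverse is
$$I\mapsto\Big\{h:\sum h_{(1)}\otimes(h_{(2)}+I)=h\otimes(1+I)\Big\}.$$
Normal Hopf subalgebras correspond to Hopf ideals.

**(F4)** [HS] Each coalgebra $X$ has a $p^{-1}$-semilinear endomorphism $V$, the *Verschiebung*, defined by $\varphi(Vt)^p=\varphi^p(t)$ for $\varphi\in X^*$. It commutes with coalgebra maps and with tensor products, and it fixes grouplikes. We have
$$V^n(X)^\perp=\{\varphi\in X^*:\varphi^{p^n}=0\}.$$
Consequently $V^n(H)$ is a Hopf subalgebra of $H$. If $X$ is pointed and finite-dimensional, then $V^n(X)$ is spanned by grouplikes for large $n$.

**(F5)** If $Q$ is a connected coalgebra whose space of primitives has finite dimension $r$, then $Q^*$ is a quotient of $k[[t_1,\dots,t_r]]$, and so is noetherian. Indeed, $Q^*$ is a linearly compact local algebra whose cotangent space is dual to the space of primitives.

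**(F6)** [Re] For a PI algebra, the dimension of the space of multilinear polynomials in $m$ variables modulo its identities grows at most exponentially in $m$.

### Two criteria for finite index

**Lemma 2.1.** *Let $A$ be a Hopf subalgebra of a connected Hopf algebra $Y$. If the ideal $A^\perp\subseteq Y^*$ is nilpotent, then $A$ has finite index.*

*Proof.* Choose $0\ne f\in Y^*$ with $fA^\perp=0$. Then $u=f\cdot\mathrm{id}_Y$ takes values in $A$. Choose $a\in Y$ with $f(a)\neq0$, and a finite-dimensional subcoalgebra $E$ containing $a$. The functional $g(h)=f(ah)$ is invertible by (F1), and
$$(g\cdot\mathrm{id}_Y)(h)=\sum f(ah_{(1)})h_{(2)}=\sum S(a_{(1)})\,u(a_{(2)}h)\in S(E)A.$$
Multiplying by $g^{-1}$ shows that $\mathrm{id}_Y$ takes values in $S(E)A$. Thus $Y=S(E)A$. ∎

**Lemma 2.2.** *Let $Y$ be a connected Hopf algebra and $M$ a finite-dimensional $Y$-module. Let $C$ be the normal Hopf subalgebra such that $YC^+$ is the largest Hopf ideal annihilating $M$. Then $C\,V^n(Y)$ is a Hopf subalgebra of finite index for every $n$.*

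*Proof.* The product is a Hopf subalgebra because $C$ is normal. Put $Q=Y/YC^+$. A primitive element of $Q$ annihilating $M$ generates a Hopf ideal annihilating $M$, so it is zero. Thus the primitives of $Q$ embed in $\operatorname{End}(M)$, and $Q^*$ is noetherian by (F5).

The ideal $V^n(Q)^\perp$ is nil by (F4), hence nilpotent. By Lemma 2.1, $Q/QV^n(Q)^+$ is finite-dimensional. This space maps onto $Y/Y(CV^n(Y))^+$. ∎

## 3. A rewriting formula

In §§3–5 the field $k$ is algebraically closed of characteristic $p$, unless stated otherwise, and $\Gamma=\Gamma(H)$.

**Lemma 3.1.** *Let $H$ be PI and let $\pi:H\to\Lambda$ be a homomorphism onto a nonzero algebra. There are $0\neq a\in\Lambda$ and finitely many $a_j,b_j\in\Lambda$, $c_j\in H$ such that*
$$a\,\pi(l\triangleright h)=\sum_j a_j\,\pi(h)\,b_j\,\pi(l\triangleright c_j)\qquad\text{for all }h,l\in H.\tag{3.1}$$

*Proof.* By (F6), for large $n$ the $n!$ monomials
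$$z_0t_{\sigma(1)}z_1t_{\sigma(2)}\cdots t_{\sigma(n)}z_n\qquad(\sigma\in S_n)$$
are linearly dependent modulo the identities of $H$. In such a dependence, substitute $t_i=h_i$, $z_0=l_{1,(1)}$, $z_i=S(l_{i,(2)})l_{i+1,(1)}$ for $0<i<n$, and $z_n=S(l_{n,(2)})$. Summing over the Sweedler indices gives
$$\sum_{\sigma\in S_n}\lambda_\sigma\,\pi(l_1\triangleright h_{\sigma(1)})\cdots\pi(l_n\triangleright h_{\sigma(n)})=0\qquad(h_i,l_i\in H),\tag{3.2}$$
with scalars $\lambda_\sigma$ not all zero. (This identity is known; see [BW, §2].)

Take the least $n\geq1$ for which a nontrivial relation (3.2) holds. Then $n\ge2$, because $\Lambda\ne0$. Relabelling the $h_i$, assume $\lambda_{\mathrm{id}}\ne0$. By minimality, we can fix $h_i,l_i$ for $i<n$ so that
$$a=\sum_{\sigma(n)=n}\lambda_\sigma\,\pi(l_1\triangleright h_{\sigma(1)})\cdots\pi(l_{n-1}\triangleright h_{\sigma(n-1)})\ne0.$$
Put $h_n=h$ and $l_n=l$. The terms of (3.2) with $\sigma(n)=n$ sum to $a\,\pi(l\triangleright h)$. Every other term ends in $\pi(l\triangleright h_{\sigma(n)})$ with $h_{\sigma(n)}$ fixed, and involves $h$ only in one earlier factor $\pi(l_i\triangleright h)$ with $l_i$ fixed. Expanding that factor gives (3.1). ∎

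The element $a$ may be a zero divisor. The comultiplication nevertheless lets us cancel it, if we allow coefficients in $R=(H\otimes H)^*$.

**Lemma 3.2 (rewriting formula).** *If $H$ is PI, there are finitely many $f_j\in R$ and $a_j,b_j,c_j\in H$ such that*
$$yx=\sum_j f_j\,a_j\,x\,b_j\,y\,c_j\qquad\text{in }\operatorname{Hom}(H\otimes H,H).\tag{3.3}$$

*Proof.* Put $z=yx$. Take $\pi=\mathrm{id}$ in (3.1) and multiply on the right by $y$. We obtain
$$az=\sum_j a_jxb_jyc_j,\qquad a\ne0.$$

For $u,v\in\operatorname{Hom}(H\otimes H,H)$, put $u\boxtimes v=(u\otimes v)\circ\Delta_{H\otimes H}$. Cocommutativity gives $(u\boxtimes v)(u'\boxtimes v')=uu'\boxtimes vv'$. Composition with $\Delta_H$ is an algebra homomorphism that sends each point $u$ to $u\boxtimes u$. Therefore
$$\sum a_{(1)}z\boxtimes a_{(2)}z=\sum_j\sum a_{j,(1)}xb_{j,(1)}yc_{j,(1)}\boxtimes a_{j,(2)}xb_{j,(2)}yc_{j,(2)}.$$

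The space $\{\sum a_{(1)}\lambda(a_{(2)}):\lambda\in H^*\}$ is a nonzero subcoalgebra. So we can choose $\lambda$ such that $g=\sum a_{(1)}\lambda(a_{(2)})$ is grouplike. Multiply the last display on the right by $1\boxtimes z^{-1}$ and compose with $\mathrm{id}\otimes\lambda$, using
$$(\mathrm{id}\otimes\lambda)\circ(u\boxtimes v)=(\lambda\circ v)\,u.$$
The left side becomes $gz$. The right side becomes an $R$-linear combination of the finitely many maps $a_{j,(1)}xb_{j,(1)}yc_{j,(1)}$. Multiply on the left by $g^{-1}$ and rename the constants. ∎

For points $u,v$ over $X$, let $J(u,v)$ be the ideal of $X^*$ generated by all $\varphi\circ u-\varphi\circ v$ with $\varphi\in H^*$. For $f\in X^*$ we have
$$fJ(u,v)=0\iff fu=fv.\tag{3.4}$$
The next lemma is a substitute for the linear independence of distinct group elements.

**Lemma 3.3.** *If $H$ is PI, there are triples $(\alpha_i,\beta_i,\gamma_i)\in\Gamma^3$, $1\le i\le N$, with repetitions allowed, such that*
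$$\prod_{i=1}^N J(yx,\ \alpha_ix\beta_iy\gamma_i)=0\qquad\text{in }R.$$

*Proof.* Let $E$ be a finite-dimensional subcoalgebra containing all $a_j,b_j,c_j$ in (3.3), and put $P=E^{\otimes3}$. Define a coalgebra map
$$w:P\otimes H\otimes H\to H,\qquad a\otimes b\otimes c\otimes h\otimes l\mapsto ahblc.$$
Since $P$ is finite-dimensional, $(P\otimes H\otimes H)^*=P^*\otimes R$. Define $R$-algebra homomorphisms
$$\Phi:H^*\otimes R\to P^*\otimes R,\qquad \Psi:H^*\otimes R\to R$$
by $\Phi(\varphi\otimes1)=\varphi\circ w$ and $\Psi(\varphi\otimes1)=\varphi\circ(yx)$. By (3.3), $\Psi$ is the composite of $\Phi$ with the $R$-linear map
$$\psi\otimes r\mapsto\sum_j\psi(a_j\otimes b_j\otimes c_j)f_jr.$$
Hence $\ker\Phi\subseteq\ker\Psi$.

Let $e=\alpha\otimes\beta\otimes\gamma$ be one of the finitely many grouplikes of $P$. Let $\mathfrak m_e\subset P^*$ be the corresponding maximal ideal, and put $w_e=\alpha x\beta y\gamma$. The elements
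$$\delta_{e,\varphi}=\varphi\otimes1-1\otimes(\varphi\circ w_e)\qquad(\varphi\in H^*)$$
are sent by $\Phi$ into $\mathfrak m_e\otimes R$. Their images under $\Psi$ generate $J(yx,w_e)$.

Choose $s$ with $\prod_e\mathfrak m_e^s=0$. A product containing $s$ factors of the form $\delta_{e,\varphi}$ for each $e$ is killed by $\Phi$, and therefore by $\Psi$. Thus $\prod_eJ(yx,w_e)^s=0$. ∎

## 4. Making the space of commutators finite-dimensional

For a module $M$ over a Hopf algebra $Y$, put $M_{\rm fin}=\{v\in M:\dim Yv<\infty\}$. We need one way of recognizing this submodule for connected Hopf algebras, and one for group algebras.

**Lemma 4.1.** *Let $Y$ be connected and let $u:Y\to M$ be linear. Put $\tilde u(l)=\sum l_{(1)}u(l_{(2)})$. If both $u$ and $\tilde u$ have finite rank, then $u(Y)\subseteq M_{\rm fin}$.*

*Proof.* Let $\mathcal W\subseteq Y^*\otimes M$ be the space of all such $u$. It is a $Y^*$-submodule because $\widetilde{fu}=f\tilde u$, and it contains $Y^*\otimes M_{\rm fin}$. For $a\in Y$ put $u_a(l)=u(al)$. Then
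$$\widetilde{u_a}(l)=\sum S(a_{(1)})\,\tilde u(a_{(2)}l),$$
so $\mathcal W$ is stable under $u\mapsto u_a$.

Let $(v_i)$ be a basis of a vector space complement to $M_{\rm fin}$. It suffices to show that $\mathcal W$ contains no nonzero element $u=\sum f_i\otimes v_i$. We use the classical shortest-relation argument. Suppose there is such an element, and choose one with the fewest nonzero coefficients, say with $f_1\ne0$.

Replacing $u$ by a suitable $u_a$, we may assume $f_1(1)\ne0$. Multiplying by $f_1^{-1}$, we may assume $f_1=\varepsilon$. Now $u_a-\varepsilon(a)u$ has fewer nonzero coefficients, so it vanishes for every $a$. Evaluating at $1$ gives $u(a)=\varepsilon(a)v$, where $v=u(1)$ is a nonzero element of the complement. But $\tilde u(l)=lv$ has finite rank, so $v\in M_{\rm fin}$, a contradiction. ∎

The next lemma is a linear analogue of Neumann's separation lemma for permutation groups. Its extremal proof is in the spirit of [BL].

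**Lemma 4.2.** *Let $G$ be a group, and let $U,W$ be finite-dimensional subspaces of a $kG$-module $M$. Then $gU\cap W\subseteq M_{\rm fin}$ for some $g\in G$.*

*Proof.* For finite-dimensional $Z\subseteq M$, put $m(Z)=\min_{g\in G}\dim(gU\cap Z)$. This function is monotone, $G$-invariant, and bounded by $\dim U$. Enlarge $W$ so that $m(W)$ is its maximum value.

Choose a finite set $\Sigma\subseteq G$ containing $1$ such that
$$\bigcap_{s\in\Sigma}sW=\bigcap_{s\in G}sW\subseteq M_{\rm fin}.$$
Put $W_1=\sum_{s\in\Sigma}sW$, and choose $g$ with $\dim(gU\cap W_1)=m(W_1)=m(W)$. For each $s\in\Sigma$, the subspace $gU\cap sW$ of $gU\cap W_1$ has dimension at least $m(sW)=m(W)$. So all these subspaces coincide, and $gU\cap W\subseteq\bigcap_{s\in\Sigma}sW$. ∎

**Proposition 4.3.** *Let $H$ be PI, and let $Y$ be either $H^0$ or $k\Gamma$. Then*
$$K=\{h\in H:\dim(Y\triangleright h)<\infty\}$$
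*is a Hopf subalgebra of finite index.*

*Proof.* **Step 1: $K$ is a Hopf subalgebra.** (For the action of all of $H$, compare [KLNY].) It is a subalgebra because $H$ is a $Y$-module algebra. It is stable under $S$ because $S$ commutes with the adjoint action.

Let $h\in K$, and let $E$ be the finite-dimensional subcoalgebra generated by $Y\triangleright h$. If $Y=k\Gamma$, then $E$ is $\Gamma$-stable, so $E\subseteq K$. If $Y=H^0$, take $\lambda\in H^*$ and put $u(l)=\sum h_{(1)}\lambda(l\triangleright h_{(2)})$. Then $u$ takes values in $E$, and so does
$$\tilde u(l)=(\mathrm{id}\otimes\lambda)\Delta(l\triangleright h).$$
By Lemma 4.1, $u(1)=\sum h_{(1)}\lambda(h_{(2)})$ lies in $K$. In both cases $K$ is a subcoalgebra.

**Step 2.** Take the triples of Lemma 3.3, and put $I_i=(K\gamma_i)^\perp\subseteq H^*$. We claim that
$$I_1I_2\cdots I_N=0.\tag{4.1}$$
It suffices to show that this product vanishes on each finite-dimensional subcoalgebra $F\subseteq H$. Put
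$$U=\sum_iF\gamma_i^{-1},\qquad W=\sum_i\alpha_iF\beta_i.$$
If $Y=H^0$, let $X=F\otimes H^0$. If $Y=k\Gamma$, use Lemma 4.2 to choose $g\in\Gamma$ with $(g\triangleright U)\cap W\subseteq K$, and let $X=F\otimes kg$. Restrict $x$ and $y$ to $X$, and put $J_i=J(yx,\alpha_ix\beta_iy\gamma_i)\subseteq X^*$. By Lemma 3.3, $J_1\cdots J_N=0$.

Suppose that $f\in X^*$ and $fJ_i=0$. By (3.4),
$$f\,y(x\gamma_i^{-1})y^{-1}=f\,\alpha_ix\beta_i,\tag{4.2}$$
and the right side takes values in $W$. The map $v=fx\gamma_i^{-1}$ takes values in $U$. We check that it takes values in $K$. Fix $h\in F$.

* If $Y=H^0$, put $u(l)=v(h\otimes l)$. Then $\tilde u(l)$ is the value of (4.2) at $h\otimes l$. Both $u$ and $\tilde u$ have finite rank, so Lemma 4.1 applies.
* If $Y=k\Gamma$, then (4.2) gives $g\triangleright v(h\otimes g)\in(g\triangleright U)\cap W\subseteq K$, and $K$ is $\Gamma$-stable.

So $fx$ takes values in $K\gamma_i$. Writing $x^*(\varphi)=\varphi\circ x$, we have proved
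$$fJ_i=0\ \Longrightarrow\ f\,x^*(I_i)=0.$$
Since $X^*$ is commutative, this lets us replace the factors of the zero product $J_1\cdots J_N$ one at a time by the $x^*(I_i)$. Hence $x^*(I_1\cdots I_N)=0$. As $x(X)=F$, this proves (4.1).

**Step 3: finite index.** Evaluation at a grouplike $g$ is a homomorphism $H^*\to k$. By (4.1) it kills some $I_i$, so $g\in\Gamma(K)\gamma_i$. Thus $\Gamma(K)$ has finite index in $\Gamma$.

By (F1), each $K\gamma_i\cap H^0$ is $K^0$ or $0$. So the restriction of $I_i$ to $H^0$ contains the annihilator of $K^0$ in $(H^0)^*$. By (4.1) that annihilator is nilpotent. Lemma 2.1 and (2.2) finish the proof. ∎

**Proposition 4.4.** *If $H$ is PI, it has a Hopf subalgebra $K$ of finite index with $\dim\kappa(K\otimes K)<\infty$.*

*Proof.* Apply Proposition 4.3 to $H$ with $Y=H^0$, obtaining $K_1$. Apply it to $K_1$ with $Y=k\Gamma(K_1)$, obtaining $K$. Then $K$ has finite index in $H$. For every $h\in K$, the space
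$$K\triangleright h=K^0\triangleright\big(k\Gamma(K)\triangleright h\big)$$
is finite-dimensional.

Now apply Lemma 3.2 to the PI Hopf algebra $K$, and multiply on the right by $(xy)^{-1}$:
$$yxy^{-1}x^{-1}=\sum_jf_j\,a_j\,(xb_jx^{-1})\,\big((xy)c_j(xy)^{-1}\big).$$
The right side takes values in the finite-dimensional space $\sum_ja_j(K\triangleright b_j)(K\triangleright c_j)$. ∎

## 5. Making the commutators central and nilpotent

The centralizer of a finite-dimensional adjoint submodule need not have finite index. Lemma 2.2 shows that the Verschiebung accounts for the difference, and the next lemma controls its image.

**Lemma 5.1.** *Let $H$ be pointed over a perfect field of characteristic $p$, and suppose $D=\kappa(H\otimes H)$ is finite-dimensional. For large $n$, the subalgebra $V^n(H^0)$ is central in $V^n(H)=V^n(H^0)\,k\Gamma$.*

*Proof.* Choose $n$ with $V^n(D)\subseteq k\Gamma$. Put $T=V^n(H)$, so that $T^0=V^n(H^0)$. Since $\kappa$ is a coalgebra map, (F4) gives $\kappa(T\otimes T)=V^n(D)\subseteq k\Gamma$. Since $H^0$ is normal,
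$$\kappa(T^0\otimes T)\subseteq H^0\cap k\Gamma=k.$$
Thus $\kappa(l,h)=\varepsilon(l)\varepsilon(h)$ for $l\in T^0$ and $h\in T$. By (2.1), $lh=hl$. ∎

**Proposition 5.2.** *If $D=\kappa(H\otimes H)$ is finite-dimensional, then $H$ has a Hopf subalgebra $A$ of finite index with $A'$ central in $A$.*

*Proof.* By (2.1), the adjoint action of $H$ is locally finite. In particular, the conjugacy classes of $\Gamma$ are finite.

Let $T=V^n(H)$ be as in Lemma 5.1. Since $\dim D<\infty$, there is a finite-dimensional subspace $F\subseteq T$ such that
$$\text{every element of }D\text{ that commutes with }F\text{ commutes with }T.\tag{5.1}$$
Let $\Gamma_1$ be the group of elements of $\Gamma$ commuting with $F$. We have $F\subseteq T^0g_1+\dots+T^0g_m$ for some $g_i\in\Gamma$, and $\Gamma$ commutes with $T^0$. So $\Gamma_1$ contains the common centralizer of the $g_i$, and therefore has finite index.

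Apply Lemma 2.2 to $Y=H^0$ and the finite-dimensional module $M=H\triangleright(D+F)$. The resulting Hopf subalgebra $C$ acts trivially on $M$, so it commutes with $D$ and $F$. Conjugation by $\Gamma$ preserves $H^0$ and $M$, hence also $C$. Thus $C$ is normal in $H$, and
$$A=C\,T^0\,k\Gamma_1$$
is a Hopf subalgebra. It has finite index by Lemma 2.2 and (2.2).

Each of the three factors of $A$ commutes with $F$. Let $d\in\kappa(A\otimes A)\subseteq A\cap D$. Since $d\in A$, it commutes with $F$, and hence with $T$ by (5.1). Since $d\in D$, it commutes with $C$. As $A\subseteq CT$, the element $d$ is central in $A$. ∎

**Proposition 5.3.** *Suppose that $H$ is PI and that $D=\kappa(H\otimes H)$ is finite-dimensional and central. Then $H$ has a Hopf subalgebra $A$ of finite index such that $A'$ is finite-dimensional, local and central.*

*Proof.* The central Hopf subalgebra $B=H'$ is generated by $D$. For an algebra homomorphism $\chi:B\to k$, define
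$$\theta=\theta_\chi:H\to H^*,\qquad\theta(l)(h)=\chi(\kappa(l,h)).$$
Commutators of points are central, so the commutator of points is multiplicative in each variable. Applying this to the three universal points over $H^{\otimes3}$ gives
$$\theta(ll')=\theta(l)\theta(l'),\qquad\theta(l)(hh')=\sum\theta(l_{(1)})(h)\,\theta(l_{(2)})(h').$$
Also $\theta(1)=\varepsilon$ and $\theta(l)(1)=\varepsilon(l)$. So $\theta$ is a Hopf algebra map into the finite dual $H^\circ$.

We show that $\theta(H)$ is finite-dimensional. The algebra $\Lambda=H/H(\ker\chi)$ is nonzero by (F2). Let $\pi:H\to\Lambda$ be the quotient map. By (2.1), the map $h\mapsto\pi(l\triangleright h)$ is the convolution product $\theta(l)\pi$. Lemma 3.1 therefore gives
$$\theta(l)\,a\,\pi=\sum_ja_j\,\pi\,b_j\,\pi(l\triangleright c_j)\qquad\text{in }\operatorname{Hom}(H,\Lambda),$$
with $a\ne0$. Each $H\triangleright c_j$ is finite-dimensional, so as $l$ varies the right side stays in a fixed finite-dimensional space. The linear map $f\mapsto fa\pi$ is injective on $H^*$, because $a\ne0$ and $\pi$ has convolution inverse $\pi\circ S$. Hence $\dim\theta(H)<\infty$.

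By the Nullstellensatz, an element of $B$ killed by every $\chi$ is nilpotent. Since $\dim D<\infty$, there are $\chi_1,\dots,\chi_r$ such that every element of $D\cap\bigcap_i\ker\chi_i$ is nilpotent. By cocommutativity,
$$l\mapsto\sum\theta_{\chi_1}(l_{(1)})\otimes\dots\otimes\theta_{\chi_r}(l_{(r)})$$
is a Hopf algebra map. Its image is finite-dimensional, and each $\theta_{\chi_i}$ factors through it. By (F3), its kernel is $HA^+$ for a Hopf subalgebra $A$ of finite index.

For $l,h\in A$, the element $\kappa(l,h)-\varepsilon(l)\varepsilon(h)1$ lies in $D$ and is killed by every $\chi_i$. So $A'$ is generated by finitely many central nilpotent elements. It is therefore finite-dimensional and local. ∎

## 6. Proofs of the main results

### Proof of Theorem A

**(1)⇒(2).** If $k$ is algebraically closed, apply Propositions 4.4, 5.2 and 5.3 in succession.

For perfect $k$, carry out this construction in $H\otimes\bar k$. A Hopf subalgebra stable under $\operatorname{Gal}(\bar k/k)$ is defined over $k$, and the conditions in (2) descend to $k$. So it suffices to make each step Galois-stable.

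* The subalgebra in Proposition 4.4 involves no choices.
* In Proposition 5.2, once $n$ is fixed, only $F$ is chosen. Enlarge it to a finite-dimensional Galois-stable subspace of $T$. This preserves (5.1).
* In Proposition 5.3, only the $\chi_i$ are chosen. They have finite Galois orbits because $B$ is affine. Replace them by the union of these orbits.

**(2)⇒(3).** The maximal ideal of a finite-dimensional local algebra is nilpotent.

**(3)⇒(1).** We may assume $k$ is algebraically closed. Since $A'$ is normal in $A$, we have $A(A')^+=(A')^+A$. This ideal $I$ is therefore nilpotent, say $I^s=0$. By (2.1), $A/I$ is commutative.

By (F2), $H$ is a free right $A$-module of finite rank $r$. As in [U, Lemma 3.2], left multiplication embeds $H$ in $M_r(A)$. By the Amitsur–Levitzki theorem, the standard polynomial $\mathrm{St}_{2r}$ takes its values on $M_r(A)$ in $M_r(I)$. Thus $H$ satisfies $(\mathrm{St}_{2r})^s=0$. ∎

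### Proof of Corollary B

If the stated conditions hold, then $A=Y\otimes kG_1$ satisfies condition (3) of Theorem A.

Conversely, suppose that the pointed Hopf algebra $Y\#kG$ is PI, and take $A$ as in condition (2). By (2.2), $A^0$ has finite index in $Y$ and $G_1=\Gamma(A)$ has finite index in $G$.

The dual of the connected coalgebra $Y/Y(A^0)^+$ is a finite-dimensional local subalgebra of $Y^*$ with residue field $k$. Since $Y^*$ is reduced, it equals $k$. Thus $A^0=Y$ by (F3).

Reducedness also gives $V(Y)=Y$ by (F4), so $V^n(A)=A$ for all $n$. By Lemma 5.1, $Y$ is central in $A$. That is, $Y$ is commutative and $G_1$ acts trivially on it.

The group algebra of $[G_1,G_1]$ lies in $A'$. It is therefore finite-dimensional with nilpotent augmentation ideal, so $[G_1,G_1]$ is a finite $p$-group. Finally, replace $G_1$ by its normal core in $G$. ∎

### Proof of Corollary C

First let $k$ be algebraically closed. We claim that every Hopf subalgebra $A$ of finite index in the affine Hopf algebra $H$ is affine. Let $h_j$ be finitely many generators of $H$, and let $e_1,\dots,e_r$ be a right $A$-basis. Let $A_1\subseteq A$ be the subalgebra generated by the coordinates of $1$ and of all $h_je_i$. Then $\sum_ie_iA_1$ is a left ideal containing $1$. It equals $H$, and so $A_1=A$.

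Suppose that $\operatorname{char}k=p$, and take $A$ as in Theorem A(2). Let $E$ be a finite-dimensional subcoalgebra generating $A$. For large $n$, the space $V^n(E)$ is spanned by grouplikes, and it generates $V^n(A)$. Hence $V^n(A^0)=k$ and $\Gamma(A)$ is finitely generated.

By (2.1), $A\triangleright E\subseteq A'E$ is finite-dimensional. Applied to this $A^0$-module, Lemma 2.2 gives a Hopf subalgebra $C$ of finite index in $A^0$ that commutes with $E$. Thus $C$ is central in $A$.

Choose a power $q$ of $p$ with $((A')^+)^q=0$. If $z$ is a point with values in $A'$, then $z-1$ takes values in $(A')^+$, so $z^q=1$. As commutators are central, for $g\in\Gamma(A)$ we get
$$\kappa(g^q,-)=\kappa(g,-)^q=1$$
as points over $A$. So $g^q$ is central in $A$. The $q$-th powers generate a subgroup of finite index in the finitely generated nilpotent group $\Gamma(A)$.

By (2.2), the largest central Hopf subalgebra $Z$ of $A$ has finite index in $A$, hence in $H$. In characteristic $0$, a commutative Hopf subalgebra $Z$ of finite index is supplied over any base field by Kochetov's theorem quoted in §1 [BW, Theorem 3.2].

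In either case $Z$ is affine by the claim. The algebra $H$ is a finite right $Z$-module and, by applying $S$, a finite left $Z$-module. So $H$ is noetherian on both sides.

For arbitrary $k$, noetherianity descends from $H\otimes\bar k$ by faithful flatness. For perfect $k$ of characteristic $p$, choose $A$ defined over $k$. Then $Z$ is Galois-stable, so it descends to $k$ along with both finiteness properties. ∎

## 7. Proof of Proposition D

For $t\in k$, let $T_t\subset\mathrm{GL}_2$ be the torus preserving the two lines spanned by $(t,1)$ and $(t+1,1)$. Let $\mathrm{Fr}:\mathrm{GL}_2\to\mathrm{GL}_2$ raise matrix entries to the $p$-th power. Let $\mathcal G=\mathrm{Fr}^{-1}(T_t)$ be the scheme-theoretic preimage, and let $H=\operatorname{Dist}(\mathcal G)$ be its algebra of distributions at the identity. This is a connected cocommutative Hopf algebra whose Lie algebra of primitives is $\mathfrak{gl}_2$.

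Put $\bar H=H\otimes\bar k$ and $\tau=t^{1/p}$. The reduced subscheme of $\mathcal G_{\bar k}$ is the torus $T_\tau$, so $T_\tau$ is defined in $\mathcal G_{\bar k}$ by a nilpotent ideal. By Lemma 2.1, the commutative Hopf algebra $Y=\operatorname{Dist}(T_\tau)$ has finite index in $\bar H$. Hence $H$ is PI.

Let $A\subseteq\bar H$ satisfy condition (3). The image of $Y$ in $\bar H/\bar HA^+$ is a finite-dimensional coalgebra. Its dual is a subalgebra of the domain $Y^*\cong\bar k[[t_1,t_2]]$, and therefore equals $\bar k$. By (F3), $Y\subseteq A$.

The space $\mathfrak a$ of primitives of $A$ is thus a $Y$-submodule of $\mathfrak{gl}_2$ containing $\mathfrak t=\operatorname{Lie}T_\tau$. It is not all of $\mathfrak{gl}_2$: otherwise the natural representation would map $A$ onto $M_2(\bar k)$, whereas $A$ is commutative modulo a nilpotent ideal. By the weight decomposition, $\mathfrak a$ is $\mathfrak t$ or one of the two Borel subalgebras containing $\mathfrak t$. None of these is an ideal of $\mathfrak{gl}_2$, so $A$ is not normal. Since normality and condition (3) are preserved by field extension, the first assertion follows.

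Now take $t\notin k^p$, and suppose that $A$ is defined over $k$. Then so is $\mathfrak a$.

* If $\mathfrak a$ is a Borel subalgebra, its orthogonal complement for the trace form is spanned by a nonzero nilpotent matrix over $k$. The kernel of that matrix is spanned by $(\tau,1)$ or $(\tau+1,1)$. This forces $\tau\in k$.
* If $\mathfrak a=\mathfrak t$, it contains a nonscalar matrix over $k$. That matrix has distinct eigenvalues and has $(\tau,1)$ as an eigenvector. This forces $\tau$ to be separable over $k$.

Both conclusions contradict $\tau^p=t\notin k^p$. ∎
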